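\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sO}{\mathcal O}

\begin{document}

\title[Arakelov equality for smooth families]{Arakelov equality for smooth families of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a compact curve uniformized by a torsion-free subgroup of finite index in a hyperbolic triangle group $\Delta(p,q,r)$. We construct a smooth family of surfaces $f:X\to Y$ and a line subbundle $L\subseteq f_*\omega_{X/Y}$ satisfying the Arakelov equality
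$$\deg L=\deg\Omega^1_Y.$$
The fibers are of general type outside an explicit list of triples, and $X$ is projective if $p,q,r$ are odd. So in every even dimension the Arakelov bound is attained by smooth projective families of general type over curves which are neither Shimura curves nor Teichm\"uller curves. In the other direction, equality forces the base to be a Shimura curve when the fibers have Kodaira dimension zero, as predicted by Lu, Yang and Zuo, and it forces the quaternion algebra of the base to split when the fibers have odd dimension.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\mathbb C$ throughout. Let $f:X\to Y$ be a semistable family of $n$-folds over a smooth projective curve, where $X$ is a projective manifold and the general fiber $F$ is connected. We write $S\subseteq Y$ for the set of points with singular fiber, and $U=Y\setminus S$. We always assume $\deg\Omega^1_Y(\log S)>0$, so that $U=\Gamma\backslash\mathbb H$ for a torsion-free lattice $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$. The slope of a vector bundle $W$ on $Y$ is $\mu(W)=\deg W/\rk W$. The Arakelov inequality of Viehweg-Zuo and M\"oller-Viehweg-Zuo reads as follows.

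\begin{theorem}[\cite{mvz06,vz06}]\label{thm-mvz}
For every $\nu\geq1$ and every non-zero subsheaf $W\subseteq f_*\omega^\nu_{X/Y}$,
\begin{equation}\label{eqn-ar}
\mu(W)\leq \frac{n\nu}{2}\cdot\deg\Omega^1_Y(\log S).
\end{equation}
\end{theorem}

Lu, Yang and Zuo \cite{lyz22} showed that \eqref{eqn-ar} is strict when $W$ defines a birational map of the fibers. They conjectured that, for fibers of general type, it is enough to assume $\rk W\geq2$. This has recently been proved by Hu, L\"u and Zuo, with no condition on the fibers.

\begin{theorem}[\cite{hlz26}]\label{thm-hlz}
If equality holds in \eqref{eqn-ar}, then $W$ is a line bundle. For each $\nu$ there is at most one such $W$.
\end{theorem}

Let us call $f$ \emph{extremal} if equality holds in \eqref{eqn-ar} for some $\nu$ and some $W$. The problem left by Theorem \ref{thm-hlz} is to understand the extremal families, and first of all the curves over which they live. Two sources are known.
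\begin{itemize}
\item \emph{Shimura curves.} For abelian varieties the Arakelov equality leads to Shimura curves, by Viehweg-Zuo \cite{vz04}. Similar results hold for K3 surfaces \cite{stz03} and for families with a strictly maximal Higgs field \cite{vz03}. Here $\Gamma$ is arithmetic.
\item \emph{Teichm\"uller curves.} For curves of genus at least two the extremal families are those over Teichm\"uller curves, see M\"oller \cite{mol06} for $\nu=1$ and \cite{hlz26} in general. Here $\Gamma$ need not be arithmetic. Indeed, Bouw and M\"oller \cite{bm10} realized every non-cocompact triangle group up to commensurability. However, $\Gamma$ is never cocompact \cite{vee89}, so there are always singular fibers.
\end{itemize}
As far as we know, every extremal family in the literature lives over a curve of one of these two kinds. In particular the known examples with $S=\emptyset$ all lie over Shimura curves. For equality on the full direct images, the following was proposed in \cite[Conjecture 1.4]{lyz22}.

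\begin{conjecture}[Lu-Yang-Zuo]\label{conj-lyz}
Suppose that $\kappa(F)\geq 0$ and that every non-zero sheaf $W=f_*\omega^\nu_{X/Y}$ gives equality in \eqref{eqn-ar}. Then $\kappa(F)=0$, the curve $U$ is a Shimura curve, and the middle cohomology of $f$ is a direct factor of a tensor power of the first cohomology of a universal family of abelian varieties over $U$.
\end{conjecture}

In this paper we show that there is a third source of extremal families. It consists of families of surfaces without any singular fiber, and it realizes exactly the triangle groups which are missing from the theorem of Bouw and M\"oller.

\begin{theorem}\label{thm-main}
Let $2\leq p\leq q\leq r$ be integers with $\frac1p+\frac1q+\frac1r<1$, let $\Gamma$ be any torsion-free subgroup of finite index in the triangle group $\Delta(p,q,r)$, and let $Y=\Gamma\backslash\mathbb H$. There exist a compact complex threefold $X$ and a smooth morphism $f:X\to Y$, whose fibers are projective surfaces, with the following properties.
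\begin{enumerate}
\item The sheaf $f_*\omega_{X/Y}$ contains a line subbundle $L\cong\Omega^1_Y$. Thus $L^\nu\subseteq f_*\omega^\nu_{X/Y}$ gives equality in \eqref{eqn-ar} for every $\nu\geq1$, with $n=2$ and $S=\emptyset$.
\item The fibers are of general type, unless $(p,q)$ is one of $(2,3)$, $(2,4)$, $(3,3)$, or $(p,q,r)$ is one of $(2,5,5)$, $(2,5,6)$, $(2,6,6)$, $(3,4,4)$, $(4,4,4)$.
\item If $p,q,r$ are odd, then $X$ is projective. In general $X$ is a small resolution of a projective threefold with at most ordinary double points.
\end{enumerate}
\end{theorem}

We do not claim that $X$ is projective when one of $p,q,r$ is even.

The families are explicit. Let $D_m(x,t)$ be the homogenized Chebyshev polynomial of degree $m$, so that $D_m(2t\cos\vartheta,t)=2t^m\cos m\vartheta$. Then $X$ is a resolution of a compactification of
\begin{equation}\label{eqn-family}
D_p(x,\alpha)+D_q(y,\beta)+D_r(z,\gamma)=0,\qquad\text{where}\quad \alpha^p+\beta^q+\gamma^r=0 .
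\end{equation}
For $p=q=r=d$ one can take for $Y$ the Fermat curve of degree $d$. The fibers are then the minimal resolutions of surfaces of degree $d$ in $\mathbb P^3$ with rational double points.

Our second result restricts the groups which can occur. Let $k=\mathbb Q(\tr^2\gamma:\gamma\in\Gamma)$ be the invariant trace field of $\Gamma$. Let $Q$ be its invariant quaternion algebra, that is, the $k$-algebra spanned in $M_2(\mathbb R)$ by the group $\Gamma^{(2)}$ generated by the squares. Both depend only on the commensurability class of $\Gamma$ \cite[\S3.3]{mr03}.

\begin{theorem}\label{thm-base}
Let $f:X\to Y$ be an extremal semistable family of $n$-folds, with $X$ projective.
\begin{enumerate}
\item The field $k$ is a totally real number field, and the traces of $\Gamma$ are algebraic integers.
\item If $\kappa(F)=0$, then $\Gamma$ is arithmetic.
\item If $n$ is odd, then $Q\cong M_2(k)$.
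\end{enumerate}
\end{theorem}

For $n=1$ these properties are familiar from Teichm\"uller curves, and our use of Galois conjugation follows \cite{mol06,vz04}. The parity of $n$ already plays a role in \cite{vz03}, where compact base curves are excluded for odd $n$ in the case of Kodaira dimension zero and strictly maximal Higgs field.

The two theorems have the following consequences.\\[.2cm]
{\bf 1.} \emph{For every even $n$ there are smooth projective extremal families of $n$-folds of general type whose groups $\Gamma$ fill infinitely many commensurability classes of non-arithmetic cocompact lattices.} Indeed, take $p=q=r=d\geq5$ odd. The $\frac n2$-fold self-fiber product of $f$ is smooth, and the direct image of its relative dualizing sheaf contains $L^{n/2}$. The field $k=\mathbb Q(\cos\frac{\pi}{d})$ has unbounded degree, and only finitely many triangle groups are arithmetic \cite{tak77}.\\[.2cm]
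{\bf 2.} \emph{For odd $p,q,r$, a group commensurable with $\Delta(p,q,r)$ occurs for some projective extremal family of $n$-folds if and only if $n$ is even.} In fact, Calegari and Chen \cite{cc25} proved McMullen's conjecture that $\Delta(14,21,42)$ is the only cocompact triangle group with split invariant quaternion algebra. By Theorem \ref{thm-base}, no other cocompact triangle group can occur in odd dimension.\\[.2cm]
{\bf 3.} \emph{Moduli stacks of surfaces of general type contain compact Kobayashi geodesics}, in contrast with $\mathcal M_g$. The precise statement is Proposition \ref{prop-kob}.\\[.2cm]
{\bf 4.} \emph{Under the hypothesis of Conjecture \ref{conj-lyz}, the curve $U$ is a Shimura curve up to finite \'etale covers, and a modular curve if $n$ is odd.} The assertion $\kappa(F)=0$ follows from Theorem \ref{thm-hlz}, as noted in \cite{hlz26}, and then Theorem \ref{thm-base} applies. The last assertion of the conjecture holds for the part of the cohomology generated by the holomorphic $n$-form, but fails for the whole middle cohomology, see Remarks \ref{rem-T} and \ref{rem-counter}.\vspace{2mm}

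The new families also show that the constant in the strict inequality of \cite{lyz22} is optimal for each fixed $\nu$, even for smooth families of surfaces. Over the Fermat curve of odd degree $d\geq5$ there are subbundles $W\subseteq f_*\omega_{X/Y}^\nu$ which define a birational map and satisfy
\begin{equation}\label{eqn-opt}
\mu(W)=\Big(\nu-\frac{3}{4(d-3)}\Big)\cdot\deg\Omega^1_Y ,
\end{equation}
see Remark \ref{rem-fermat}.

Our surfaces contain $(-2)$-curves, and the construction is tied to triangle groups. We cannot answer the following.

\begin{question}
Is there an extremal family with $S=\emptyset$ whose fibers all have ample canonical bundle? Is there an extremal family with $S=\emptyset$ whose group is neither arithmetic nor commensurable with a triangle group?
\end{question}

The paper is organized as follows. In Section \ref{sec-2} we construct the family. The relation $\alpha^p+\beta^q+\gamma^r=0$ forces the surfaces \eqref{eqn-family} to have many nodes. New singularities appear only where $\alpha\beta\gamma=0$, and they are of type $A_{p-1}$, $A_{q-1}$ or $A_{r-1}$. The ramification of $Y$ over $\Delta(p,q,r)\backslash\mathbb H$ is just what is needed to resolve them simultaneously, in the way found by Atiyah \cite{ati58} and Brieskorn \cite{bri66}. For odd $p,q,r$ this resolution is obtained by blowing up the curves of nodes one after another, and so it is projective. The use of Chebyshev polynomials to produce nodes is due to Chmutov \cite{chm92}. Their homogeneous form, the Dickson polynomials, was used by van Geemen and Sch\"utt \cite{gs23} to construct K3 surfaces with real multiplication.

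In Section \ref{sec-3} we prove Theorem \ref{thm-main}. The point is that the adjunction formula for \eqref{eqn-family} and the Hurwitz formula for $Y$ produce the same line bundle. This part of the paper uses neither Theorem \ref{thm-mvz} nor Theorem \ref{thm-hlz}.

In Section \ref{sec-4} we prove Theorem \ref{thm-base}. By the cyclic cover construction of Viehweg-Zuo, the $n$-th symmetric power of the uniformizing local system occurs in a rational variation of Hodge structure of weight $n$. We show that it occurs only once, and we study its Galois conjugates.

\section{A family of Chebyshev surfaces and its simultaneous resolution}\label{sec-2}

\subsection{Chebyshev polynomials}
Let $P_m$ be the monic polynomial of degree $m\geq2$ with $P_m(u+u^{-1})=u^m+u^{-m}$, and let $D_m(x,t)=t^mP_m(x/t)$. In particular $D_m(x,0)=x^m$. For $\epsilon=\pm1$ put
$$\Xi_m^\epsilon=\{\zeta+\zeta^{-1}\;:\;\zeta^m=\epsilon,\ \zeta\neq\pm1\}.$$
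Since
$$u^m+u^{-m}-2\epsilon=\frac{(u^m-\epsilon)^2}{u^m}=\prod_{\zeta^m=\epsilon}(u+u^{-1}-\zeta-\zeta^{-1}),$$
we have
\begin{equation}\label{eqn-factor}
D_m(x,t)-2\epsilon t^m=R_m^\epsilon(x,t)\prod_{\xi\in\Xi^\epsilon_m}(x-\xi t)^2,
\end{equation}
where
$$R_m^\epsilon(x,t)=\begin{cases}x-2\epsilon t&\text{if $m$ is odd},\\ 1&\text{if $m$ is even and $\epsilon=-1$},\\ x^2-4t^2&\text{if $m$ is even and $\epsilon=1$}.\end{cases}$$
The sets $\Xi_m^{1}$ and $\Xi_m^{-1}$ have $m-1$ elements in total. Hence they contain all critical points of $P_m$, these are non-degenerate, and $P_m=2\epsilon$ on $\Xi^\epsilon_m$.

\subsection{The family}
We keep the notation of Theorem \ref{thm-main}. The ordering of $p,q,r$ plays no role until Section \ref{sec-3-2}. Identify $\Delta(p,q,r)\backslash\mathbb H$ with the line $\{a+b+c=0\}\subset\mathbb P^2$, in such a way that the elliptic points of order $p,q,r$ are given by $a=0$, $b=0$, $c=0$. Let $\pi:Y\to\mathbb P^1$ be the natural map and $M=\pi^*\sO(1)$.

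As $\Gamma$ is torsion-free, the divisors of $\pi^*a,\pi^*b,\pi^*c$ are $pA,qB,rC$, with $A,B,C$ reduced and pairwise disjoint. Let $\alpha,\beta,\gamma$ be the canonical sections of $\sO(A),\sO(B),\sO(C)$. We identify $\sO(pA)$, $\sO(qB)$ and $\sO(rC)$ with $M$ by sending $\alpha^p,\beta^q,\gamma^r$ to $\pi^*a,\pi^*b,\pi^*c$. Then $\alpha^p+\beta^q+\gamma^r=0$. The map $\pi$ is unramified outside $A+B+C$, so the Hurwitz formula gives
\begin{equation}\label{eqn-hurwitz}
\Omega^1_Y\cong M^{-2}\big((p-1)A+(q-1)B+(r-1)C\big)\cong M(-A-B-C).
\end{equation}

Let $\mathbb E$ be the total space of $\sO(A)\oplus\sO(B)\oplus\sO(C)$, with tautological sections $x,y,z$. Then
$$G=D_p(x,\alpha)+D_q(y,\beta)+D_r(z,\gamma)$$
is a section of the pull-back of $M$. Let $f_0:X_0\to Y$ be its zero locus, a family of affine surfaces. The sheaf $\omega_{\mathbb E/Y}$ is the pull-back of $\sO(-A-B-C)$. Thus the Poincar\'e residue and \eqref{eqn-hurwitz} give an isomorphism
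\begin{equation}\label{eqn-sigma}
\sigma:\ f_0^*\Omega^1_Y\xrightarrow{\ \sim\ }\omega_{X_0/Y}.
\end{equation}
After trivializing the line bundles locally on $Y$, we regard $\sigma$ as the relative $2$-form $\operatorname{Res}(dx\wedge dy\wedge dz/G)$.

To compactify, let $N$ be the least common multiple of $p,q,r$. Consider the bundle of weighted projective spaces associated with $\sO\oplus\sO(A)\oplus\sO(B)\oplus\sO(C)$, with coordinates $w,\hat x,\hat y,\hat z$ of weights $1,\frac Np,\frac Nq,\frac Nr$. Let $\overline X$ be the hypersurface defined in it by
$$\hat G=D_p(\hat x,\alpha w^{N/p})+D_q(\hat y,\beta w^{N/q})+D_r(\hat z,\gamma w^{N/r}).$$
Then $\overline X$ is projective, and $X_0$ is its open subset $\{w\neq0\}$.

\subsection{The singularities}
For $\epsilon=\pm1$ and $(\xi_1,\xi_2,\xi_3)\in\Xi_p^\epsilon\times\Xi_q^\epsilon\times\Xi_r^\epsilon$, consider the section $(\xi_1\alpha,\xi_2\beta,\xi_3\gamma)$ of $\mathbb E$. Along it $G=2\epsilon(\alpha^p+\beta^q+\gamma^r)=0$, and the derivatives of $G$ with respect to $x,y,z$ vanish. So we get finitely many sections of $f_0$, contained in the locus where $f_0$ is not smooth. We call them the \emph{nodal sections}.

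\begin{lemma}\label{lem-affine}
Let $o\in X_0$ be a point where $f_0$ is not smooth. There are analytic coordinates $(u,v,x,t)$ on $\mathbb E$ centered at $o$, with $t$ a coordinate on $Y$, such that the following holds.
\begin{enumerate}
\item If $f_0(o)\notin A\cup B\cup C$, then $X_0=\{uv=x^2\}$, and the only nodal section through $o$ is $\{u=v=x=0\}$.
\item If $f_0(o)\in A$, then $X_0=\{uv=D_p(x,t)-2\epsilon t^p\}$ for some $\epsilon=\pm1$, and the nodal sections through $o$ are the curves $\{u=v=x-\xi t=0\}$ with $\xi\in\Xi_p^\epsilon$.
\end{enumerate}
The analogue of {\rm(2)} holds over $B$ and $C$, with $q$ and $r$ in place of $p$.
\end{lemma}

\begin{proof}
(1) Trivialize $\sO(A),\sO(B),\sO(C)$ by $\alpha,\beta,\gamma$, and trivialize $M$ arbitrarily. Then
$$G=aP_p(x)+bP_q(y)+cP_r(z),$$
where $a,b,c$ are invertible functions on the base with $a+b+c=0$. The three coordinates of $o$ are critical points of $P_p,P_q,P_r$, say with values $2\epsilon_1,2\epsilon_2,2\epsilon_3$. Hence $\epsilon_1a+\epsilon_2b+\epsilon_3c=0$ at $f_0(o)$. If the signs were not all equal, one of $a,b,c$ would vanish there. So they are equal to some $\epsilon$, and
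$$G=a\,(P_p(x)-2\epsilon)+b\,(P_q(y)-2\epsilon)+c\,(P_r(z)-2\epsilon)$$
identically near $o$. Since the critical points are non-degenerate, the three summands are the squares of three fiber coordinates. The claim follows.

(2) Trivialize $\sO(B),\sO(C)$ by $\beta,\gamma$. Choose a local generator of $\sO(A)$, and trivialize $M$ by its $p$-th power. As $A$ is reduced, $\alpha$ becomes a local coordinate $t$. Now
$$G=D_p(x,t)+bP_q(y)+cP_r(z),$$
where $b,c$ are invertible and $t^p+b+c=0$. At $o$ we have $t=x=0$, and $y,z$ are critical points of $P_q,P_r$. Since $c(0)=-b(0)$, the two critical values agree, say they are $2\epsilon$. We rewrite
$$G=\big(D_p(x,t)-2\epsilon t^p\big)+b\,(P_q(y)-2\epsilon)+c\,(P_r(z)-2\epsilon).$$
The last two summands are squares of coordinates, so their sum can be written as $-uv$. The description of the nodal sections is then clear from their definition.
\end{proof}

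At infinity the family is locally a product. We put
$$\delta=1-\frac1p-\frac1q-\frac1r>0 .$$

\begin{lemma}\label{lem-infinity}
Let $o\in\overline X\setminus X_0$. At least two of $\hat x,\hat y,\hat z$ are non-zero at $o$, say $\hat x$ and $\hat y$. A neighborhood of $o$ is isomorphic over $Y$ to $(\mathbb B/\mu_e)\times\mathbb D$. Here $\mathbb D\subset Y$ is a disc, $\mathbb B\subset\mathbb C^2$ is a ball with coordinates $(w,s)$, and the group $\mu_e$ of $e$-th roots of unity acts linearly on $\mathbb B$, freely outside $\{w=0\}$. On $\mathbb B\times\mathbb D$ one has
\begin{equation}\label{eqn-infinity}
x^p=w^{-N},\qquad y^q=\mathrm{unit}\cdot w^{-N},\qquad \sigma=\mathrm{unit}\cdot w^{N\delta}\,\frac{dw}{w}\wedge ds .
\end{equation}
\end{lemma}

\begin{proof}
Choose local generators of $\sO(A),\sO(B),\sO(C)$ whose $p$-th, $q$-th and $r$-th powers are the same generator of $M$. For $w=0$ we have $\hat G=\hat x^p+\hat y^q+\hat z^r$, which gives the first claim.

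The open set $\{\hat x\neq0\}$ of $\overline X$ is the quotient of $\{\hat x=1,\ \hat G=0\}$ by $\mu_{N/p}$. Let $\tilde o$ be a point over $o$, with stabilizer $\mu_e$. As $\partial\hat G/\partial\hat y\neq0$ at $\tilde o$, the functions $w$, $s=\hat z-\hat z(\tilde o)$ and $t$ are coordinates on this hypersurface. An element $\zeta\in\mu_e$ acts by $(w,s,t)\mapsto(\zeta w,\zeta^{N/r}s,t)$. This gives the local product structure.

In this chart $x=w^{-N/p}$, $y=\hat yw^{-N/q}$, $z=\hat zw^{-N/r}$ and $G=w^{-N}\hat G$. Therefore
$$\sigma=\pm\frac{dx\wedge dz}{\partial G/\partial y}
=\mp\frac Np\cdot\frac{w^{-N/p-N/r}}{w^{-N+N/q}\;\partial\hat G/\partial\hat y}\cdot\frac{dw}{w}\wedge ds ,$$
and \eqref{eqn-infinity} follows.
\end{proof}

By the proofs of the two lemmas, the affine cone over a fiber of $\overline X\to Y$ is a hypersurface in $\mathbb C^4$ whose singular locus has dimension at most one. It is normal and connected, so the fibers are irreducible normal surfaces.

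\subsection{Simultaneous resolution}
\begin{proposition}\label{prop-res}
There are a compact complex manifold $X$ and a bimeromorphic morphism $\rho:X\to\overline X$ with the following properties.
\begin{enumerate}
\item The induced map $f:X\to Y$ is smooth, and each fiber is a resolution of the corresponding fiber of $\overline X$.
\item On $\rho^{-1}(X_0)$, the map $\sigma$ pulls back to an isomorphism $f^*\Omega^1_Y\to\omega_{X/Y}$.
\item $X$ is a small resolution of a projective threefold with at most ordinary double points, and there are no such points if $p,q,r$ are odd.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1. Resolution at infinity.}
Quotient singularities of surfaces are rational, so they are resolved by repeatedly blowing up the singular points \cite[Theorem 4.1]{lip69}. We repeatedly blow up the part of the reduced singular locus of the threefold which lies over $\{w=0\}$. By Lemma \ref{lem-infinity}, this process is locally the product of the one for $\mathbb B/\mu_e$ with a disc. After finitely many steps the family is smooth near the preimage of $\{w=0\}$.

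{\noindent\bf Step 2. Blowing up the nodal sections.}
Order the nodal sections arbitrarily. Blow up the first one, then the strict transform of the second one, and so on. The result is a projective threefold $X'$.

To describe it locally, consider a hypersurface
$$uv=\ell^2\,g(x,t),\qquad \ell=x-\xi t,$$
and blow up the curve $\{u=v=\ell=0\}$. In the chart $v=uv_1$, $\ell=u\ell_1$ the strict transform is
$$v_1=\ell_1^2\,g(\xi t+u\ell_1,t).$$
It has coordinates $(u,\ell_1,t)$, so it is smooth over the base. The same holds with $u$ and $v$ interchanged. In the third chart $u=\ell u_1$, $v=\ell v_1$ we obtain
$$u_1v_1=g(x,t).$$
For $\xi'\neq\xi$, the strict transform of the curve $\{u=v=x-\xi't=0\}$ is $\{u_1=v_1=x-\xi't=0\}$. It lies in the third chart and does not meet the first two. So the computation can be repeated in the third chart.

Before the blow-up, the relative dualizing sheaf is generated by $du\wedge dx/u$. As a relative form, this equals $du\wedge d\ell_1$ in the first chart and $du_1\wedge dx/u_1$ in the third. Hence it remains a generator.

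By Lemma \ref{lem-affine} and \eqref{eqn-factor}, the preimage of $X_0$ in $X'$ is therefore covered by charts which are smooth over $Y$, and by open subsets of the hypersurfaces
$$uv=1,\qquad uv=x-2\epsilon t,\qquad uv=x^2-4t^2 .$$
Moreover $\sigma$ remains an isomorphism there. The first two hypersurfaces are smooth over the $t$-line. The third occurs only if one of $p,q,r$ is even. So for odd $p,q,r$ we can take $X=X'$.

{\noindent\bf Step 3. The remaining double points.}
The hypersurface $uv=(x-2t)(x+2t)$ is smooth over the $t$-line outside the origin, which is an ordinary double point. Near each such point we blow up the plane $\{u=x-2t=0\}$. This changes nothing outside the point, so it defines a compact complex space $X$. The two charts are
$$u=\lambda(x-2t),\quad x+2t=\lambda v\qquad\text{and}\qquad x-2t=\lambda' u,\quad v=\lambda'(x+2t),$$
with coordinates $(\lambda,v,t)$ and $(\lambda',u,t)$. Hence $f:X\to Y$ is smooth. The exceptional set of $X\to X'$ has codimension two, so (2) holds.

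The general fiber of $f$ is obtained from an irreducible surface by blowing up points. As $f$ is a proper submersion, all fibers are connected. Finally, $\rho$ is an isomorphism over the complement of finitely many points in each fiber of $\overline X$, which completes the proof of (1).
\end{proof}

\section{Arakelov equality for the Chebyshev families}\label{sec-3}

\subsection{The canonical form at infinity}
\begin{lemma}\label{lem-order}
Let $F$ be a fiber of $f$, and let $E\subset F$ be an irreducible curve lying over $\{w=0\}$. There is a positive integer $h$, divisible by at least two of $p,q,r$, such that
$$\ord_E(\sigma|_F)\geq h\delta-1 .$$
\end{lemma}

\begin{proof}
Choose a general point of $E$, and apply Lemma \ref{lem-infinity} to its image in $\overline X$. By \eqref{eqn-infinity}, the rational functions $x^p$ and $y^q$ on $F$ have poles of the same order $h>0$ along $E$. This number is divisible by $p$ and by $q$.

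Take a small bidisc in $F$ around the chosen point, which meets the preimage of $\{w=0\}$ only in $E$. Let $\widetilde F$ be its cyclic cover of degree $e$ branched along $E$, with ramification divisor $\widetilde E$. The map $\mathbb B\to\mathbb B/\mu_e$ is an \'etale $\mu_e$-cover outside $\{w=0\}$. Hence $\widetilde F\to\mathbb B/\mu_e$ lifts to $\mathbb B$ outside $\widetilde E$, and the lift extends over $\widetilde E$ because it is bounded.

On $\widetilde F$ the function $w^N$ vanishes to order $eh$ along $\widetilde E$, and $\frac{dw}w\wedge ds$ has at most a simple pole. By \eqref{eqn-infinity},
$$e\big(\ord_E(\sigma|_F)+1\big)-1=\ord_{\widetilde E}(\sigma)\geq eh\delta-1 .\qedhere$$
\end{proof}

\subsection{Arakelov equality}\label{sec-3-2}
\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f:X\to Y$ be as in Proposition \ref{prop-res}. The fibers are resolutions of projective surfaces, hence projective, and (3) has been proved.

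By Lemma \ref{lem-order}, the order of $\sigma|_F$ along each curve at infinity is an integer greater than $-1$. So $\sigma|_F$ is holomorphic for every fiber $F$. The divisor $X\setminus\rho^{-1}(X_0)$ contains no fiber, and therefore the meromorphic map $\sigma$ extends to a morphism
$$f^*\Omega^1_Y\longrightarrow\omega_{X/Y}.$$
By Proposition \ref{prop-res}\,(2), it does not vanish identically on any fiber. Hence the corresponding map $\Omega^1_Y\to f_*\omega_{X/Y}$ identifies $\Omega^1_Y$ with a line subbundle $L$. This proves (1).

Suppose now that $h\delta>1$ for every positive common multiple $h$ of two of $p,q,r$. By Lemma \ref{lem-order}, the effective canonical divisor of $\sigma|_F$ then contains every curve over $\{w=0\}$. These curves form the support of the pull-back of an ample divisor under a birational morphism. So $\omega_F$ is big.

It remains to check the inequality $h\delta>1$ for the triples not excluded in (2). They fall into four classes:
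$$\begin{array}{l|c|c}
 &\ \delta\geq\ &\ h\geq\ \\ \hline
p=2,\ q=5,\ r\geq7 & 11/70&7\\
p=2,\ q\geq6,\ r\geq7 & 4/21&6\\
p=3,\ q\geq4,\ r\geq5 & 13/60&5\\
p\geq4,\ r\geq5 & 3/10&4
\end{array}$$
In each row $h\delta>1$.
\end{proof}

\begin{remark}\label{rem-fermat}
Let $p=q=r=d\geq5$, and let $\Gamma$ be the commutator subgroup. Then $Y$ is the Fermat curve, $\sO(A)\cong\sO(B)\cong\sO(C)\cong\sO_Y(1)$ and $\Omega^1_Y\cong\sO_Y(d-3)$. All weights are equal to one, and by \eqref{eqn-infinity} the divisor of $\sigma$ is $(d-4)\cdot\{w=0\}$. The forms $\sigma^\nu,x\sigma^\nu,y\sigma^\nu,z\sigma^\nu$ are therefore holomorphic. They span a subbundle
$$W\cong(\Omega^1_Y)^{\nu}\otimes\big(\sO_Y\oplus\sO_Y(-1)^{\oplus3}\big)\subseteq f_*\omega_{X/Y}^\nu .$$
It defines the birational map $\rho$, and its slope is given by \eqref{eqn-opt}.
\end{remark}

\subsection{Compact Kobayashi geodesics}
For projective families it is shown in \cite{hlz26} that equality for $\nu=1$ makes the base a Kobayashi geodesic in a fine moduli space. We give a short direct argument for our families. It needs neither a fine moduli space nor the projectivity of $X$, and it shows that $\deg\Omega_Y^1$ is the largest possible degree in the non-projective case too.

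Call a smooth proper family of surfaces \emph{weakly polarized} if some line bundle on the total space has positive self-intersection on the fibers. The families of Theorem \ref{thm-main} have this property. We normalize the Poincar\'e metric on the unit disc $\mathbb D$ as $|dt|/(1-|t|^2)$.

\begin{proposition}\label{prop-kob}
Let $f$ be the family constructed above, and let $v$ be a tangent vector of $Y$ at a point with fiber $F$. Suppose that the Kodaira-Spencer class of $v$ equals that of $\partial/\partial t$ for some weakly polarized family over $\mathbb D$ with central fiber $F$. Then $v$ has Poincar\'e length at most $1$.

In other words, the Kobayashi-Royden metric of the moduli stack restricts to the Poincar\'e metric of $Y$. In particular the Kodaira-Spencer map of $f$ vanishes nowhere.
\end{proposition}

\begin{proof}
Consider any weakly polarized family over $\mathbb D$ with $p_g>0$. By the Hodge index theorem, the orthogonal complement of the polarizing class in $H^2$ is a polarized variation of Hodge structure. Let $E^{2,0}\oplus E^{1,1}\oplus E^{0,2}$ be its Hodge bundles, and let $\theta$ be the Higgs field evaluated on $\partial/\partial t$. Let $\lambda(t)$ be the square of the operator norm of $\theta$ on $E^{2,0}$. By duality it is also the square of the norm of $\theta$ on $E^{1,1}$. The Hodge metrics are given by the intersection form, so $\lambda(t)$ depends only on the fiber and on the Kodaira-Spencer class.

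For a non-vanishing holomorphic section $\eta$ of a Hodge bundle, the curvature formula of Griffiths \cite{gri70} gives
\begin{equation}\label{eqn-curv}
\partial_t\partial_{\bar t}\log|\eta|^2\geq\frac{|\theta^*\eta|^2-|\theta\eta|^2}{|\eta|^2},
\end{equation}
with equality at points where the covariant derivative of $\eta$ vanishes. We claim that
\begin{equation}\label{eqn-schwarz}
\lambda(t)\leq\frac{2}{(1-|t|^2)^2}.
\end{equation}

This is the usual argument of Ahlfors. For $R<1$ put $\lambda_R=2R^2/(R^2-|t|^2)^2$, so that $\partial_t\partial_{\bar t}\log\lambda_R=\lambda_R$. We may assume that $\lambda/\lambda_R$ has a positive maximum on $|t|<R$, attained at $t_0$. Choose a section $\eta$ of $E^{2,0}$ which realizes the operator norm at $t_0$ and has vanishing covariant derivative there. At $t_0$ we have $\theta^*\theta\eta=\lambda\eta$, and \eqref{eqn-curv} gives
$$\partial_t\partial_{\bar t}\log|\theta\eta|^2\geq\lambda-\lambda=0,\qquad \partial_t\partial_{\bar t}\log|\eta|^2=-\lambda .$$
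The function $|\theta\eta|^2/(|\eta|^2\lambda_R)$ has a local maximum at $t_0$, so $\lambda(t_0)-\lambda_R(t_0)\leq0$. Letting $R\to1$ we get \eqref{eqn-schwarz}.

Now apply this to the pull-back of $f$ to the universal cover $\mathbb D$ of $Y$. For any line subbundle $L\subseteq f_*\omega_{X/Y}$, the inequalities \eqref{eqn-curv} and \eqref{eqn-schwarz} bound the Chern form of the Hodge metric:
$$c_1(L)\leq\frac{i}{2\pi}\,\lambda\,dt\wedge d\bar t\leq\frac{i}{2\pi}\cdot\frac{2\,dt\wedge d\bar t}{(1-|t|^2)^2}=c_1(\Omega^1_Y).$$
For $L\cong\Omega^1_Y$ both ends have the same integral over $Y$. So \eqref{eqn-schwarz} is an equality everywhere, that is, the Kodaira-Spencer class of $v$ has $\lambda=2\|v\|^2$. On the other hand, \eqref{eqn-schwarz} for the given family over $\mathbb D$ yields $\lambda\leq2$ for this class.
\end{proof}

\section{Restrictions on the base curve}\label{sec-4}
In this section $f:X\to Y$ is a projective semistable family of $n$-folds, and $L\subseteq f_*\omega^\nu_{X/Y}$ is a line bundle giving equality in \eqref{eqn-ar}. We abbreviate $\Omega=\Omega^1_Y(\log S)$.

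We use two results of Deligne on polarizable variations of Hodge structure over a quasi-projective curve. First, such a variation decomposes as $\bigoplus\mathbb V_i\otimes M_i$, where the $\mathbb V_i$ are pairwise non-isomorphic irreducible local systems carrying polarized complex variations, unique up to a shift of the bigrading, and the $M_i$ are constant Hodge structures \cite[Proposition 1.13]{del87}. Second, if the variation has an integral structure, then the determinant of every complex local subsystem has finite order \cite[4.2.8]{del71}.

\subsection{The cyclic cover}
After a cover which is \'etale over $U$, we may assume that $\Omega=\Theta^2$ and $L=\mathcal A^\nu$ for line bundles $\Theta$ and $\mathcal A$. Then $\mathcal A\otimes\Theta^{-n}$ has degree zero. The Higgs bundle $\Theta\oplus\Theta^{-1}$, with the tautological Higgs field, corresponds to a lift $\mathbb L$ of the uniformizing representation to $\mathrm{SL}_2(\mathbb R)$ \cite{sim90,vz04}.

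We take the $\nu$-th root $\omega$ of the section of $\omega^\nu_{X/Y}\otimes f^*\mathcal A^{-\nu}$ given by $L$. After a finite base change $\phi:Y'\to Y$, a component of the resulting cover has a semistable model $g:Z\to Y'$ with connected fibers. The morphism $Z\to X\times_YY'$ is generically a Galois cover. Its group $H$ is cyclic and acts on $\omega$ through a faithful character. Let $U'\subseteq\phi^{-1}(U)$ be a dense Zariski open set over which $g$ is smooth. Let $\mathbb W=R^ng_*\mathbb Q$ on $U'$, and let $(E,\theta)$ be its logarithmic Higgs bundle.

The form $\omega$ defines an injection $u_0:\phi^*\mathcal A\to E^{n,0}=g_*\omega_{Z/Y'}$. The comparison map of Viehweg-Zuo extends it to maps
$$u_j:\phi^*(\mathcal A\otimes\Omega^{-j})\longrightarrow E^{n-j,j}\qquad\text{with}\qquad\theta\circ u_j=u_{j+1}\otimes d\phi,$$
see \cite[\S2.4]{lyz22} and \cite[\S2.2]{hlz26}. If $j_0\leq n$ is the last index with $u_{j_0}\neq0$, the images form a Higgs subsheaf of degree
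$$\tfrac12(j_0+1)(n-j_0)\deg\phi^*\Omega .$$
By Simpson \cite{sim90}, $(E,\theta)$ is polystable of degree zero. Hence $j_0=n$, and this subsheaf is a direct factor. It corresponds to a local subsystem $\phi^*S^n\mathbb L\otimes\mathbb U$ of $\mathbb W_{\mathbb C}$, with $\mathbb U$ unitary of rank one. Up to here the argument is that of \cite{hlz26,vz06}.

The determinant $\mathbb U^{n+1}$ has finite order. Enlarging $Y'$, we may assume that $\mathbb U$ is trivial, and that the image $\Gamma'$ of $\pi_1(U')$ lies in $\Gamma^{(2)}$. As $\Gamma'$ has finite index in $\Gamma$, its traces generate $k$, and so do their squares. We omit $\phi^*$ for local systems, and write
$$\mathbb V=S^n\mathbb L\subseteq\mathbb W_{\mathbb C}.$$

\begin{lemma}\label{lem-mult}
The local system $\mathbb V$ has multiplicity one in $\mathbb W_{\mathbb C}$. If $\kappa(F)=0$, then $\rk E^{n,0}=1$.
\end{lemma}

\begin{proof}
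The group $H$ acts birationally on $Z$ over $Y'$, hence it acts on $E^{n,0}$. Let $\mathcal B\subseteq E^{n,0}$ be a subbundle on which $H$ acts through a character. Choose $m\geq1$ such that $\omega'\omega^m$ is invariant for local sections $\omega'$ of $\mathcal B$. We claim that multiplication by $\omega^m$ defines an injection
\begin{equation}\label{eqn-mult}
\mathcal B\otimes\phi^*\mathcal A^m\longrightarrow\phi^*f_*\omega_{X/Y}^{m+1}.
\end{equation}

The variety $X\times_YY'$ is normal, and it is smooth over $Y'$ outside codimension two. So it suffices to work in coordinates $(z_1,\dots,z_n,t)$ on this smooth locus. Write $\omega=\psi\,dz$ and $\omega'=\psi'\,dz$, where $dz=dz_1\wedge\dots\wedge dz_n$ and $\psi,\psi'$ are multivalued. The function $\psi$ is locally bounded, since $\psi^\nu$ is holomorphic. The function $\psi'$ is locally square integrable, since $\omega'\wedge dt$ is holomorphic on $Z$. Thus the single-valued meromorphic function $\psi'\psi^m$ is locally square integrable, and hence holomorphic. This proves the claim.

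Suppose $\kappa(F)=0$. Then $(\omega'\omega^m)^\nu$ and $(\omega^\nu)^{m+1}$ are proportional, being pluricanonical forms of the same degree on $F$. So $\omega'/\omega$ is constant on the general fiber of $g$. As $E^{n,0}$ is the sum of its eigenbundles, it has rank one.

In general, let $\mathcal B$ be a non-zero eigenbundle of the maximal destabilizing subbundle of $E^{n,0}$. Then $\mu(\mathcal B)\geq\deg\phi^*\mathcal A$, so the left side of \eqref{eqn-mult} has slope at least $\frac{n(m+1)}2\deg\phi^*\Omega$. The Harder-Narasimhan filtration commutes with $\phi^*$. By Theorems \ref{thm-mvz} and \ref{thm-hlz}, we get $\mu(\mathcal B)=\deg\phi^*\mathcal A$, and the image of \eqref{eqn-mult} is $\phi^*L_1$ for a line bundle $L_1\subseteq f_*\omega^{m+1}_{X/Y}$ giving equality in \eqref{eqn-ar}. The uniqueness in Theorem \ref{thm-hlz} gives $L_1^\nu=L^{m+1}$ inside $f_*\omega_{X/Y}^{\nu(m+1)}$. Again $\omega'/\omega$ is constant on the general fiber. So the maximal destabilizing subbundle of $E^{n,0}$ is $\phi^*\mathcal A$.

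Let $\mathbb V\otimes M_0$ be the isotypic component of $\mathbb V$. All the types $(n,0),\dots,(0,n)$ occur in $\mathbb V$, and no others occur in $\mathbb W$. Hence $M_0$ is of type $(0,0)$, and $E^{n,0}$ contains $\phi^*\mathcal A\otimes M_0$. It follows that $\dim M_0=1$.
\end{proof}

\subsection{Galois conjugates}
\begin{proof}[Proof of Theorem \ref{thm-base}]
For $\tau\in\Aut(\mathbb C)$, the conjugate $\mathbb V^\tau=S^n\mathbb L^\tau$ is again a local subsystem of $\mathbb W_{\mathbb C}$. The monodromy of $\mathbb L^\tau$ is Zariski dense in $\mathrm{SL}_2$. So all its symmetric powers are irreducible, and
\begin{equation}\label{eqn-end}
\End(\mathbb V^\tau)=\bigoplus_{j=0}^nS^{2j}\mathbb L^\tau .
\end{equation}

{\noindent\bf $\bullet$ Step I.} We prove (1). The eigenvalues of the monodromy of $\mathbb W$ are algebraic integers. Hence so are the eigenvalues of the elements of $\Gamma'$, and of $\Gamma$. As $\Gamma$ is finitely generated, $k$ is a number field.

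The polarization identifies the complex conjugate of $\mathbb V^\tau$ with its dual. So $\End(\mathbb V^\tau)$ is isomorphic to its complex conjugate. The same is true for $S^2\mathbb L^\tau$, its only constituent of rank three. The traces of $S^2\mathbb L^\tau$ are the numbers $\tau(\tr^2\gamma-1)$ with $\gamma\in\Gamma'$. They are real for all $\tau$, so $k$ is totally real.

{\noindent\bf $\bullet$ Step II.} We prove (2). Suppose that $Q$ splits at the real place $\tau|_k$. Then the monodromy of $\mathbb L^\tau$ is conjugate to a Zariski dense subgroup of $\mathrm{SL}_2(\mathbb R)$, so it is unbounded.

Fix a point of $U'$. Let $T$ be the endomorphism of the fiber of $\mathbb V^\tau$ which is multiplication by $j$ on the Hodge component with first index $j$. By \eqref{eqn-end}, the Lie algebra $\mathfrak{sl}_2=S^2\mathbb L^\tau$ is an isotypic component of $\End(\mathbb V^\tau)$, hence a subvariation. This means that $[T,\mathfrak{sl}_2]\subseteq\mathfrak{sl}_2$. Derivations of $\mathfrak{sl}_2$ are inner, so by Schur's lemma $T$ is the sum of a scalar and a semisimple element $T_0\in\mathfrak{sl}_2$.

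If $T_0=0$, there is only one Hodge type. Then the polarization is definite and the monodromy is bounded, which is false. So $T_0\neq0$, and $T$ has $n+1$ distinct eigenvalues. As $\mathbb W$ has only the types $(n,0),\dots,(0,n)$, the isotypic component of $\mathbb V^\tau$ contributes to $E^{n,0}$.

Different places of $k$ give non-isomorphic $\mathbb V^\tau$, as one sees from the traces of $S^2\mathbb L^\tau$. So $Q$ splits at no more than $\rk E^{n,0}$ real places. If $\kappa(F)=0$, Lemma \ref{lem-mult} shows that $Q$ is ramified at all real places except the identity. Together with (1), this is Takeuchi's criterion for the arithmeticity of $\Gamma$ \cite{tak75}, see also \cite[\S8.3]{mr03}.

{\noindent\bf $\bullet$ Step III.} We prove (3). Suppose that an irreducible complex representation has traces in $k$, and occurs with multiplicity one in a semisimple representation defined over $k$. Then it is defined over $k$, because the corresponding subspace is stable under $\Aut(\mathbb C/k)$.

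We apply this three times. By Lemma \ref{lem-mult}, $S^n\mathbb L$ is defined over $k$. Since $n$ is odd, $S^{n-1}\mathbb L$ occurs once in $\End(S^n\mathbb L)$, so it is defined over $k$. Finally $\mathbb L$ occurs once in $S^n\mathbb L\otimes S^{n-1}\mathbb L$, so it is defined over $k$. The $k$-algebra spanned by the monodromy of $\mathbb L$ is $Q$. Hence $Q\cong M_2(k)$.
\end{proof}

We end with the last assertion of Conjecture \ref{conj-lyz}.

\begin{remark}\label{rem-T}
Let $\kappa(F)=0$. By Lemma \ref{lem-mult}, the smallest rational subvariation $\mathbb T\subseteq\mathbb W$ containing $E^{n,0}$ satisfies
$$\mathbb T_{\mathbb C}=\bigoplus_{\tau:k\to\mathbb R}S^n\mathbb L^\tau .$$
If $n$ is odd, then $Q$ is split and is ramified at all real places but one, so $k=\mathbb Q$. Thus $\Gamma$ is commensurable with a conjugate of $\mathrm{PSL}_2(\mathbb Z)$, and after a finite cover $\mathbb T$ is the $n$-th symmetric power of the first cohomology of a universal elliptic curve.

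If $n$ is even, the summands with $\tau\neq\mathrm{id}$ are unitary and stable under complex conjugation, hence of type $(\frac n2,\frac n2)$. After a finite cover, the corestriction of $Q$ gives a universal family of abelian varieties whose first cohomology is a sum of copies of $\bigotimes_\tau\mathbb L^\tau$ \cite{vz04}. Each $(\mathbb L^\tau)^{\otimes n}$ contains both $S^n\mathbb L^\tau$ and $(\det\mathbb L^\tau)^{n/2}$. So the complex variation $\mathbb T_{\mathbb C}$ is a direct factor of the $n$-th tensor power of this first cohomology.
\end{remark}

\begin{remark}\label{rem-counter}
The whole middle cohomology need not have this property, because it changes under blow-ups while the sheaves $f_*\omega^\nu_{X/Y}$ do not. Take the third self-fiber product of the Legendre family over $\mathbb P^1\setminus\{0,1,\infty\}$, and blow up its zero section. The exceptional divisor is a trivial $\mathbb P^2$-bundle. Next blow up the smooth plane sextics $y^6=(x^3-z^3)(x^3-tz^3)$ inside it. After a cover of the base which is \'etale outside $\{0,1,\infty\}$, a semistable model satisfies the hypothesis of Conjecture \ref{conj-lyz}.

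The third cohomology of this family contains the first cohomology of the curves $v^2=(x^3-1)(x^3-t)$. The local monodromy of the latter has a non-trivial unipotent part at $t=1$, and it has finite order at $t=0$. On the other hand, the direct factors allowed by the conjecture are sums of local systems $S^j\mathbb L\otimes\mathbb U_j$ with $\mathbb U_j$ unitary. If such a sum has a non-trivial unipotent part at one cusp, then it has one at every cusp.
\end{remark}

\begin{thebibliography}{MVZ06}

\bibitem[Ati58]{ati58} M. F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

\bibitem[BM10]{bm10} I. I. Bouw and M. M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. \textbf{172} (2010), 139--185.

\bibitem[Bri66]{bri66} E. Brieskorn, \emph{\"Uber die Aufl\"osung gewisser Singularit\"aten von holomorphen Abbildungen}, Math. Ann. \textbf{166} (1966), 76--102.

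\bibitem[CC25]{cc25} F. Calegari and Q. Chen, \emph{Fields of definition for triangle groups as Fuchsian groups}, arXiv:2501.01780.

\bibitem[Chm92]{chm92} S. V. Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem[Del71]{del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del87]{del87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem[GS23]{gs23} B. van Geemen and M. Sch\"utt, \emph{On families of K3 surfaces with real multiplication}, arXiv:2310.05196.

\bibitem[Gri70]{gri70} P. A. Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[HLZ26]{hlz26} T. Hu, X. L\"u and K. Zuo, \emph{Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics}, arXiv:2611.39609.

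\bibitem[Lip69]{lip69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LYZ22]{lyz22} X. Lu, J. Yang and K. Zuo, \emph{Strict Arakelov inequality for a family of varieties of general type}, Electron. Res. Arch. \textbf{30} (2022); arXiv:2104.08756.

\bibitem[MR03]{mr03} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Math. \textbf{219}, Springer, 2003.

\bibitem[M\"ol06]{mol06} M. M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. \textbf{19} (2006), 327--344.

\bibitem[MVZ06]{mvz06} M. M\"oller, E. Viehweg and K. Zuo, \emph{Special families of curves, of abelian varieties, and of certain minimal manifolds over curves}, Global aspects of complex geometry, Springer, 2006, 417--450.

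\bibitem[Sim90]{sim90} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[STZ03]{stz03} X. Sun, S.-L. Tan and K. Zuo, \emph{Families of K3 surfaces over curves reaching the Arakelov-Yau type upper bounds and modularity}, Math. Res. Lett. \textbf{10} (2003), 323--342.

\bibitem[Tak75]{tak75} K. Takeuchi, \emph{A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan \textbf{27} (1975), 600--612.

\bibitem[Tak77]{tak77} K. Takeuchi, \emph{Arithmetic triangle groups}, J. Math. Soc. Japan \textbf{29} (1977), 91--106.

\bibitem[Vee89]{vee89} W. A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\bibitem[VZ03]{vz03} E. Viehweg and K. Zuo, \emph{Families over curves with a strictly maximal Higgs field}, Asian J. Math. \textbf{7} (2003), 575--598.

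\bibitem[VZ04]{vz04} E. Viehweg and K. Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. \textbf{66} (2004), 233--287.

\bibitem[VZ06]{vz06} E. Viehweg and K. Zuo, \emph{Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds}, J. Algebraic Geom. \textbf{15} (2006), 771--791.

\end{thebibliography}

\end{document}
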